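\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Parabolic problems with memory]{H\"older regularity for parabolic
problems with an arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a De Giorgi-Nash-Moser estimate for divergence form equations with
measurable coefficients, diffusion of order $\sigma\in(0,2]$ and a Caputo
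derivative of order $\alpha\in(0,1]$. In the natural distance, the exponent and
the constant depend only on the dimension and the ellipticity. More generally,
the H\"older exponent of the equation without memory passes without loss to the
equation with any nonincreasing memory kernel. We also determine the kernels
for which solutions are continuous in time, and we allow right hand sides in
the optimal range of Lebesgue spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of diffusion equations which have
measurable coefficients and a memory in time. Such equations describe random
walks in which a particle may be trapped between consecutive jumps. Heavy
tailed waiting times produce a fractional derivative in time, and heavy tailed
jumps produce a fractional diffusion, see \cite{mk00}. Other laws for the
waiting time lead to other memory kernels.

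The model equation is
\begin{equation}\label{e:model}
 \partial_t^\alpha u=Lu+f,\qquad
 Lu(t,x)=\text{p.v.}\int_{\R^n}[u(t,y)-u(t,x)]K(t,x,y)\,dy,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. The kernel is Borel
measurable and symmetric in $x,y$. For some $0<\sigma<2$ and $\Lambda\geq1$ it
satisfies
\begin{equation}\label{e:elliptic}
 \chi_{\{|x-y|\leq3\}}\frac{\sigma(2-\sigma)}{\Lambda|x-y|^{n+\sigma}}
 \leq K(t,x,y)\leq\frac{\Lambda\,\sigma(2-\sigma)}{|x-y|^{n+\sigma}} .
\end{equation}
We include the two local endpoints. For $\alpha=1$ the time derivative is the
usual one. For $\sigma=2$ we take $Lu=\operatorname{div}(A(t,x)\nabla u)$, and
\eqref{e:elliptic} is understood to mean $|A|\leq\Lambda$ and
$A\xi\cdot\xi\geq\Lambda^{-1}|\xi|^2$.

For $\alpha=1$, H\"older continuity is the theorem of Nash \cite{n58} when
$\sigma=2$, and was proved by Caffarelli, Chan and Vasseur \cite{ccv11} when
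$\sigma<2$. Estimates which are stable as $\sigma\to2$ are due to Felsinger and
Kassmann \cite{fk13} and to Kassmann and Weidner \cite{kw24}. For $\alpha<1$,
Zacher \cite{z13} treated $\sigma=2$. Our starting point is the theorem of
Allen, Caffarelli and Vasseur \cite{acv16}: bounded solutions of
\eqref{e:model} in the whole space are H\"older continuous when $\alpha<1$,
$\sigma<2$ and $f\in L^\infty$. As those authors point out, their estimate
degenerates as $\alpha\to1$. A weak Harnack inequality for space-time
fractional diffusion is proved in \cite{jpy17}.

The most general memory for which we know of a H\"older estimate is that of
Kubica, Ryszewska and Zacher \cite{krz23,krz24}. They take $\sigma=2$, a right
hand side in $L^q_tL^p_x$, and a kernel subject to four structural conditions.
In all of these results the exponent and the constant depend on the memory. For
equations in nondivergence form, Allen \cite{a15} obtained estimates which are
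uniform as $\alpha\to1$.

\subsection{Overview of the main results}
Let $Q=(-1,0)\times B_1$ and $Q'=(-1/2,0)\times B_{1/2}$. We show that there
are $\theta>0$ and $C$, \emph{depending only on $n$ and $\Lambda$}, such that
for all $0<\alpha\leq1$ and $0<\sigma\leq2$, every bounded weak solution of
\eqref{e:model} in $Q$ satisfies
\begin{equation}\label{e:intro1}
 |u(t,x)-u(s,y)|\leq C\big(|t-s|^\alpha+|x-y|^\sigma\big)^\theta
 \big(\|u\|_\infty+\|f\|_\infty\big)\qquad\text{in }Q'
\end{equation}
(see Corollary \ref{c:caputo}). Thus nothing degenerates at either end of
either parameter range.

This is a special case of our main result, Theorem \ref{t:holder}, in which
$\partial_t^\alpha$ is replaced by
\begin{equation}\label{e:D}
 \D u(t)=b\,u'(t)+\int_{(0,\infty)}[u(t)-u(t-s)]\,\nu(ds).
\end{equation}
Here $b\geq0$, and $\nu$ is any positive measure with
$\int\min\{1,s\}\,\nu(ds)<\infty$. We need no density, no scaling property and
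no lower bound for $\nu$. Let $\Pi$ be the probability measure on $[0,\infty)$
such that $y=\Pi*g$ solves the scalar equation $\D y+y=g$. Let $\omega(h)$ be
the total variation of $\Pi-\Pi(\cdot-h)$. After a normalization of $\D$, the
estimate reads
\begin{equation}\label{e:intro2}
 |u(t,x)-u(t-h,y)|\leq C\big(\omega(h)+|x-y|^\sigma\big)^\theta
 \big(\|u\|_\infty+\|f\|_\infty\big).
\end{equation}
The constant does not depend on $\D$, and $\theta\in(0,1)$ is \emph{any}
exponent which is valid for the equations $\partial_tv=Lv$ with the same
$n,\sigma,\Lambda$.

The result is sharp in three respects. First, the exponents in $(0,1)$ for
which \eqref{e:intro1} holds uniformly in $\alpha<1$ are exactly those of the
equation without memory (Proposition \ref{p:exponent}). Second, all solutions
with bounded right hand side are continuous if and only if $\Pi$ is absolutely
continuous. They satisfy a H\"older estimate in time if and only if $\omega(h)$
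is bounded by a power of $h$ (Proposition \ref{p:time}). Third, for the Caputo
derivative we allow $f\in L^q_tL^p_x$ whenever
$\frac n{\sigma p}+\frac1{\alpha q}<1$, and this range cannot be enlarged
(Remark \ref{r:delta}). For the Cauchy problem we also remove the assumption
that $u$ is bounded (Theorem \ref{t:cauchy}). We do not determine the best
exponent for one fixed $\alpha<1$, and we do not treat measures $\nu$ which
depend on $t$ or $x$.

We do not run a De Giorgi iteration for the equation with memory. The operator
$-\D$ generates a decreasing random process $r\mapsto t-S_r$. We read the
coefficients of $L$ along one path of this process and solve an equation
without memory in the variable $r$. Averaging over the paths gives back $u$. The
classical theory only requires measurability in time, so it applies to every
path with the same constants.

Representations of this kind are not new. For time independent $L$ they reduce
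to the subordination principle \cite{bm01}. For time dependent generators they
belong to the theory of random evolutions \cite{gh71}, and Kolokoltsov
\cite{k17} obtained them for generalized Caputo derivatives. Krylov and Priola
\cite{kp17} averaged over a random process in order to transfer parabolic
estimates without changing the constants. What we add is a representation for
local weak solutions with measurable coefficients, and its use to obtain
regularity in both space and time.

\subsection{Outline}
The paper is arranged as follows.

- In Section \ref{s:memory} we define weak solutions and collect the facts we
need about $\D$.

- In Section \ref{s:classical} we prove two estimates for the equation without
memory.

- In Section \ref{s:average} we write a weak solution as an average of
solutions without memory.

- In Section \ref{s:holder} we combine these to prove the main theorem.

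- In Section \ref{s:sharp} we show that the theorem is sharp.

- In Section \ref{s:cauchy} we treat unbounded solutions of the Cauchy problem.

- In the appendix we show that the estimate without memory is uniform in
$\sigma\in(0,2]$.

\subsection{Notation}
The following symbols keep their meaning in all sections.
\begin{itemize}
\item $n,\sigma,\Lambda$ - the dimension, and the order and ellipticity of $L$.
The coefficients are defined for all $t\in\R$, and $L_t$ is the operator at
time $t$.
\item $\cL$ - the class of operators which satisfy \eqref{e:elliptic} without
the factor $\chi_{\{|x-y|\leq3\}}$. It is invariant under translations and
under $(t,x)\mapsto(R^\sigma t,Rx)$.
\item $X$ - the space $H^{\sigma/2}(\R^n)$. We write $(g,\varphi)$ for
$\int_{\R^n}g\varphi$ and also for the pairing of $X^*$ with $X$.
\item $B$ - the ball $B_{0.7}$.
\item $\|u\|_\infty$ - for a solution in $Q$, the supremum of $|u|$ over
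$(-\infty,0)\times\R^n$.
\item $\gamma$ - the number $n/(\sigma p)$, where $p$ is the integrability
exponent in space.
\end{itemize}

\section{Memory Operators}\label{s:memory}

We call \eqref{e:D} a memory operator. Its symbol is
\[
 \phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu(ds).
\]
We always assume the normalization
\begin{equation}\label{e:norm}
 \phi(1)\leq1,\qquad\text{which implies}\qquad
 b+\int\min\{1,s\}\,\nu(ds)\leq2 .
\end{equation}
This only fixes the shape of the cylinder. Indeed, passing from $u$ to
$u(\tau t,Rx)$ replaces $\phi(\lambda)$ by $R^\sigma\phi(\lambda/\tau)$, and we
may take $R$ small.

If $u=u_0$ for $t\leq0$, then $\D u=bu'+\partial_t(k*(u-u_0))$ with
$k(s)=\nu((s,\infty))$. The Caputo derivative corresponds to
$\phi(\lambda)=\lambda^\alpha$. For $\alpha<1$ this means $b=0$ and
$k(s)=s^{-\alpha}/\Gamma(1-\alpha)$. The formal adjoint of $\D$ is
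\[
 \D^*\varphi(t)=-b\varphi'(t)+\int[\varphi(t)-\varphi(t+s)]\,\nu(ds).
\]
The bilinear form of $-L_t$ is
\[
 \cE_t(u,\varphi)=\frac12\iint[u(x)-u(y)][\varphi(x)-\varphi(y)]
 K(t,x,y)\,dx\,dy,
\]
or $\int A\nabla u\cdot\nabla\varphi$ if $\sigma=2$.

Let $I=(t_0,t_1)$, let $\Omega$ be a ball and let
$f\in L^1_{loc}(I\times\Omega)$. A \emph{weak solution} of $\D u=Lu+f$ in
$I\times\Omega$ is a function
\[
 u\in L^\infty((-\infty,t_1)\times\R^n)\cap
 L^2_{loc}(I;H^{\sigma/2}_{loc}(\Omega))
\]
such that
\begin{equation}\label{e:weak}
 \int_{-\infty}^{t_1}(u,\D^*\varphi)\,dt+\int_I\cE_t(u,\varphi)\,dt
 =\int_I(f,\varphi)\,dt
 \qquad\text{for all }\varphi\in C_c^\infty(I\times\Omega).
\end{equation}
No regularity in time is required. In particular the bounded solutions of
\cite{acv16}, extended to the past by their initial value, are included. If
$\D=\partial_t$, only the values of $u$ for $t\in I$ matter.

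For $\sigma<2$ we will often use that
\begin{equation}\label{e:tail}
 \int_{|y-x|>R}K(t,x,y)\,dy\leq\frac{C(n,\Lambda)}{R^{\sigma}},\qquad
 \cE_t(z,\varphi)=-\iint\varphi(x)z(y)K(t,x,y)\,dy\,dx,
\end{equation}
the latter when $z$ vanishes near the support of $\varphi$. For $\sigma=2$ the
corresponding terms are zero.

Our first lemma turns a local solution into a global one. The only error which
is not a function is supported outside $B$. Fix $\zeta\in C_c^\infty(B_{0.8})$
with $0\leq\zeta\leq1$ and $\zeta=1$ on $B$.

\begin{lemma}\label{l:cutoff}
Let $u$ be a weak solution of $\D u=Lu+f$ in $Q$, and let $0<\e<1/2$. There are
$\tilde L\in\cL$ and a compactly supported $w\in L^2(\R;X)$ such that
$|w|\leq\|u\|_\infty$, $w=u$ in $(-1/2,-\e)\times B$, and
\begin{equation}\label{e:global}
 \D w-\tilde Lw=f_1+f_2+(1-\zeta)F\qquad\text{in }\R^{1+n}.
\end{equation}
Here $F\in L^2(\R;X^*)$, the functions $f_1,f_2\in L^1(\R^{1+n})$ vanish for
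$x\notin B_1$, and
\[
 |f_1|\leq|f|\chi_Q,\qquad
 |f_2|\leq C(n,\Lambda)\|u\|_\infty\quad\text{for }t<-\e .
\]
The last bound holds for all $t$ with a constant which also depends on $\e$. If
$L\in\cL$, then $\tilde L=L$.
\end{lemma}

\begin{proof}
If $\sigma<2$, replace $K$ by
$\max\{K,\Lambda^{-1}\sigma(2-\sigma)|x-y|^{-n-\sigma}\}$. This only alters $K$
where $|x-y|>3$. By \eqref{e:tail} it changes $f$ by a function bounded by
$C\|u\|_\infty$, whose contribution we put into $f_2$. So we may assume
$L\in\cL$.

Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{0.9}$. Take
$\xi\in C_c^\infty(-1,0)$ with $\xi=1$ on $[-1/2,-\e]$ and $|\xi'|\leq4$ for
$t<-\e$. Both have values in $[0,1]$. Let $u=0$ for $t\geq0$ and put
$w=\xi\eta u$. Testing \eqref{e:weak} with $\xi\eta\varphi$ gives
\[
 \D w-Lw=\xi\eta f+\eta c+F,
\]
where
\begin{equation}\label{e:comm}
 c(t)=b\xi'(t)u(t)+\int[\xi(t)-\xi(t-s)]u(t-s)\,\nu(ds)
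\end{equation}
and $(F(t),\varphi)=\xi(t)[\cE_t(\eta u,\varphi)-\cE_t(u,\eta\varphi)]$. The
assumptions on $u$ give $F\in L^2(\R;X^*)$. Both the $L^1$ norm and the
$L^\infty$ norm of $\xi-\xi(\cdot-s)$ are at most $C_\e\min\{1,s\}$, so
$\eta c$ is bounded and integrable. For $t<-\e$, \eqref{e:norm} gives
$|c|\leq8\|u\|_\infty$. Finally
\[
 (\zeta F,\varphi)=\xi\,\cE_t((\eta-1)u,\zeta\varphi),
\]
so by \eqref{e:tail}, $\zeta F$ is a function bounded by $C\|u\|_\infty$. We
take $f_1=\xi\eta f$ and $f_2=\eta c+\zeta F$.
\end{proof}

To each memory operator there corresponds a \emph{subordinator}
$(S_r)_{r\geq0}$. This is a random process with $S_0=0$, with nondecreasing
right continuous paths and with stationary independent increments, such that
$\E e^{-\lambda S_r}=e^{-r\phi(\lambda)}$. If $y\in C^2(\R)$ and $y,y',y''$
vanish at infinity, then
\begin{equation}\label{e:dynkin}
 \E\,y(t-S_r)-y(t)=-\E\int_0^r(\D y)(t-S_\rho)\,d\rho .
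\end{equation}
See \cite[Sections 21 and 31]{s99}. We write $\mu_r$ for the law of $S_r$ and
set
\[
 \Pi=\int_0^\infty e^{-r}\mu_r\,dr,\qquad
 \omega(h)=\|\Pi-\Pi(\cdot-h)\|_{TV}\in[0,2].
\]
The probability measure $\Pi$ has Laplace transform $1/(1+\phi)$. Hence for
$g\in L^\infty(\R)$ the function $y=\Pi*g$ solves $\D y+y=g$ in the sense of
distributions. If $\Pi$ is absolutely continuous, then $\omega(h)\to0$ as
$h\to0$. For the usual kernels the rate is explicit.

\begin{lemma}\label{l:omega}
Suppose that for some $0\leq c\leq1$ the function $1/(c+\phi)$ is the Laplace
transform of a nonincreasing function $l\geq0$. Then
\[
 \omega(h)\leq4\int_0^hl(s)\,ds\leq\frac{4e}{\phi(1/h)} .
\]
In particular $\omega(h)\leq4eh^\alpha$ for $\D=\partial_t^\alpha$,
$0<\alpha\leq1$.
\end{lemma}

\begin{proof}
Comparing Laplace transforms gives $\Pi=l-(1-c)\,l*\Pi$. By monotonicity,
$\|l-l(\cdot-h)\|_{L^1(\R)}\leq2\int_0^hl$. Also
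$\int_0^hl\leq e\int_0^\infty e^{-s/h}l(s)\,ds$. For the Caputo derivative take
$c=0$ and $l(s)=s^{\alpha-1}/\Gamma(\alpha)$.
\end{proof}

The next interpolation lemma will give the regularity in time.

\begin{lemma}\label{l:interp}
Let $0<\theta\leq1$, and let $|y|\leq M$ on $(-\infty,T)$. Suppose that for each
$0<r\leq1$ we have $|y-\mu_r*y|\leq Mr^\theta$ a.e.\ on $(-\infty,T)$. Then for
each $h>0$,
\[
 |y(t)-y(t-h)|\leq5M\omega(h)^\theta\qquad\text{for a.e. }t<T .
\]
\end{lemma}

\begin{proof}
Put $r=\omega(h)$, which is positive. We may assume $r<1$. Since
$\mu_\rho*\mu_r=\mu_{\rho+r}$,
\[
 y_r:=\frac1{1-e^{-r}}\int_0^re^{-\rho}\mu_\rho*y\,d\rho=\Pi*g,\qquad
 g=\mu_r*y+\frac{y-\mu_r*y}{1-e^{-r}} .
\]
We have $|y-y_r|\leq Mr^\theta$ and $|g|\leq3Mr^{\theta-1}$. The second bound
gives $|y_r(t)-y_r(t-h)|\leq3Mr^{\theta-1}\omega(h)=3Mr^\theta$.
\end{proof}

We measure the right hand side, extended by zero outside $Q$, by
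\[
 [f]_{p,\delta}=\esssup_{t<0}\ \sup_{0<r\leq1}\ r^{-\delta}\,
 \E\int_0^r\rho^{-\gamma}\|f(t-S_\rho)\|_{L^p}\,d\rho .
\]
For every $\D$ we have $[f]_{\infty,1}\leq\|f\|_{L^\infty(Q)}$.

\begin{lemma}\label{l:rhs}
Let $\D=\partial_t^\alpha$ with $0<\alpha\leq1$, let $1\leq p,q\leq\infty$, and
assume $\delta:=1-\frac n{\sigma p}-\frac1{\alpha q}>0$. Then
$[f]_{p,\delta}\leq4\delta^{-1}\|f\|_{L^q_tL^p_x(Q)}$.
\end{lemma}

\begin{proof}
Let $\beta=\alpha(1-\gamma)=\alpha\delta+1/q$. Then
\begin{equation}\label{e:density}
 \int_0^\infty\rho^{-\gamma}\mu_\rho(ds)\,d\rho
 =\frac{\Gamma(1-\gamma)}{\Gamma(\beta)}s^{\beta-1}\,ds,
\end{equation}
because both sides have Laplace transform $\Gamma(1-\gamma)\lambda^{-\beta}$.
The coefficient equals $\alpha\Gamma(2-\gamma)/\Gamma(1+\beta)\leq2\alpha$. So
$\int_0^r\rho^{-\gamma}\mu_\rho\,d\rho$ has a density
$U\leq2\alpha s^{\beta-1}$, and its mass is at most $r^{1-\gamma}/\delta$. With
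$\tau=r^{1/\alpha}$ we get
\[
 \|U\|_{L^{q'}(0,\tau)}\leq
 \frac{2\alpha\,\tau^{\alpha\delta}}{(q'\alpha\delta)^{1/q'}}
 \leq\frac{2r^\delta}\delta,\qquad
 \|U\|_{L^{q'}(\tau,\infty)}\leq(2\tau^{\beta-1})^{1/q}
 \Big(\frac{r^{1-\gamma}}\delta\Big)^{1/q'}\leq\frac{2r^\delta}\delta .
\]
H\"older's inequality finishes the proof.
\end{proof}

\section{The Equation without Memory}\label{s:classical}

Given $n,\sigma,\Lambda$, we say that $\kappa\in(0,1)$ is \emph{admissible},
with constant $C_0$, if for every $L\in\cL$, every weak solution of
$\partial_tv=Lv$ in $Q$ has a representative such that
\begin{equation}\label{e:adm}
 |v(t,x)-v(s,y)|\leq C_0\big(|t-s|+|x-y|^\sigma\big)^\kappa
 \|v\|_{L^\infty((-1,0)\times\R^n)}\qquad\text{in }Q'.
\end{equation}

\begin{proposition}\label{p:classical}
There are $\kappa$ and $C_0$, depending only on $n$ and $\Lambda$, such that
$\kappa$ is admissible with constant $C_0$ for every $\sigma\in(0,2]$.
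\end{proposition}

For $\sigma$ bounded away from zero this is the classical theory quoted in the
introduction. The appendix gives the precise references, and a proof for small
$\sigma$.

In the rest of this section $\kappa$ is any admissible exponent. Constants $C$
depend only on $n,\Lambda,\kappa,C_0$ and, when an exponent $p<\infty$ appears,
on a lower bound for $\sigma$. Suppose $L\in\cL$, $|v|\leq M$, and
$\partial_tv=Lv$ in $(t_0-\tau,t_0)\times B_R(x_0)$. By scaling, $v$ is
continuous in $(t_0-\tau,t_0]\times B_R(x_0)$, and for $(s,y)$ in this set
\begin{equation}\label{e:scaled}
 |v(t_0,x_0)-v(s,y)|\leq CM
 \Big(\frac{t_0-s+|x_0-y|^\sigma}{\min\{\tau,R^\sigma\}}\Big)^\kappa .
\end{equation}
Indeed, \eqref{e:adm} applies if the quotient is less than $1/4$, and otherwise
the bound is trivial.

Let $W=m\chi_{\R^n\setminus B}$ with $m\geq0$. We will use the problem
\begin{equation}\label{e:cauchy}
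 \partial_sv-Lv+Wv=G\quad\text{in }(0,r)\times\R^n,\qquad v(0)=g .
\end{equation}
Let $L$ satisfy \eqref{e:elliptic}, $g\in L^2$ and $G\in L^2(0,r;X^*)$. By the
theorem of Lions \cite[Chapter 3]{lm72}, \eqref{e:cauchy} has a unique solution
in $L^2(0,r;X)\cap C([0,r];L^2)$. We recall two standard properties, both
uniform in $m$. The first is the maximum principle: for constants $M,N\geq0$,
\begin{equation}\label{e:max}
 g\leq M,\quad G\leq MW+N\qquad\Longrightarrow\qquad v(s)\leq M+Ns .
\end{equation}
It follows by testing with $(v-M-Ns)_+$. Second, if $G=0$ and
$1\leq p\leq\infty$, then
\begin{equation}\label{e:nash}
 \|v(s)\|_{L^p}\leq\|g\|_{L^p},\qquad
 \|v(s)\|_{L^\infty}\leq C(1+s^{-\gamma})\|g\|_{L^p}.
\end{equation}
The first bound follows from \eqref{e:max} by duality and interpolation. The
second is Nash's argument \cite{n58,cks87}. The energy identity and the
inequality
\[
 \|v\|_{L^2}^{2+2\sigma/n}\leq C\big(\cE_s(v,v)+\|v\|_{L^2}^2\big)
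 \|v\|_{L^1}^{2\sigma/n}
\]
give the bound from $L^1$ to $L^2$, and one concludes by duality and
interpolation.

\begin{lemma}\label{l:space}
Let $L\in\cL$, let $v$ solve \eqref{e:cauchy} with $r\leq1$, and let
$x,y\in B_{0.6}$. Put $d=|x-y|^\sigma$.
\begin{itemize}
\item[(a)] If $G=Wz$ and $|z|,|g|\leq M$, then
$|v(r,x)-v(r,y)|\leq CM(d/r)^\kappa$.
\item[(b)] If $G=0$, then
$|v(r,x)-v(r,y)|\leq C\min\{1,(d/r)^\kappa\}\,r^{-\gamma}\|g\|_{L^p}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(r/2,r)\times\R^n$ we have $|v|\leq M$ in case (a), by \eqref{e:max}. In
case (b) we have $|v|\leq Cr^{-\gamma}\|g\|_{L^p}$ there, by \eqref{e:nash}.
This suffices if $|x-y|\geq0.1$, since then $d\geq0.01$. Otherwise we apply
\eqref{e:scaled} in $(r/2,r)\times B_{0.1}(x)$, where $W=0$.
\end{proof}

We also need the rate at which $v$ attains its initial value, with no loss in
the exponent.

\begin{lemma}\label{l:initial}
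Let $L\in\cL$, and let $v$ solve \eqref{e:cauchy} with $r\leq1$, $G=Wz$ and
$|z|,|g|\leq M$. Let $x_0\in B_{1/2}$ and $0<\theta\leq\kappa$. If
$|g(x)-g(x_0)|\leq M|x-x_0|^{\sigma\theta}$ in $B_{0.1}(x_0)$, then
\[
 |v(r,x_0)-g(x_0)|\leq CMr^\theta .
\]
\end{lemma}

\begin{proof}
For $R\leq0.1$ let $v_R$ solve \eqref{e:cauchy} with zero right hand side and
initial value $\chi_{B_R(x_0)}$. We first claim that
\begin{equation}\label{e:exit}
 1-v_R(r,x_0)\leq C(r/R^\sigma)^{\kappa'},\qquad
 \kappa'=\min\{1,2\kappa\}>\kappa .
\end{equation}
The function $V=1-v_R$ has values in $[0,1]$. In $B_R(x_0)$ it solves
$\partial_sV=LV$ and has initial value zero. We rescale so that this ball is
$B_1$, and we may assume that the rescaled $r$ is at most $1$. Extended by zero
for $s<0$, $V$ is a weak solution in $(-\infty,r)\times B_1$. So
\eqref{e:scaled} gives $V\leq Cr^\kappa$ in $(0,r]\times B_{1/2}$.

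By \eqref{e:tail}, $V\chi_{B_{1/2}}$ solves the equation in $B_{1/4}$ with a
right hand side $H$ such that $0\leq H\leq C$. Let $Z$ solve \eqref{e:cauchy}
with $m=0$, $g=0$ and $G=H\chi_{B_{1/4}}$. Then $0\leq Z\leq Cr$. The function
$V\chi_{B_{1/2}}-Z$ is bounded by $Cr^\kappa$, vanishes initially, and solves
the homogeneous equation in $B_{1/4}$. A second use of \eqref{e:scaled} gives
$V(r,0)\leq Cr+Cr^{2\kappa}$, which proves \eqref{e:exit}.

Now let $R_k=0.1\cdot2^{-k/\sigma}$, and let $N\geq0$ be the first integer with
$2^{-N}\leq r$. By hypothesis,
\[
 g+2M\sum_{k=0}^N2^{-k\theta}\chi_{B_{R_k}(x_0)}\leq
 M':=g(x_0)+Mr^\theta+2M\sum_{k=0}^N2^{-k\theta}\qquad\text{in }\R^n .
\]
Since $M'\geq M\geq z$, \eqref{e:max} gives
$v+2M\sum_k2^{-k\theta}v_{R_k}\leq M'$. By \eqref{e:exit},
\[
 v(r,x_0)-g(x_0)\leq Mr^\theta+CM\sum_{k=0}^N2^{-k\theta}(2^kr)^{\kappa'}
 \leq CMr^\theta .
\]
The same argument applies to $-v$.
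\end{proof}

\section{Averaging over a Random Clock}\label{s:average}

Fix $t\in\R$, $r>0$ and a path of $S$. In this section problem
\eqref{e:cauchy} is always taken with the operator
\[
 L_{t-S_{r-s}}\qquad\text{at time }s\in(0,r).
\]
Its coefficients are measurable in $s$. It satisfies \eqref{e:elliptic}, and it
belongs to $\cL$ if $L$ does. When $G=0$ we write $v(r)=P_rg$. By
\eqref{e:nash}, $P_r$ extends to $L^1$.

For $\varphi\in L^1\cap L^\infty(\R^n)$ let $\psi$ solve the adjoint problem
\begin{equation}\label{e:adjoint}
 (\psi'(\rho),z)+\cE_{t-S_\rho}(z,\psi(\rho))+(Wz,\psi(\rho))=0
 \quad\text{for all }z\in X,\qquad\psi(0)=\varphi .
\end{equation}
Differentiating $(v(r-\rho),\psi(\rho))$ shows that solutions of
\eqref{e:cauchy} satisfy
\begin{equation}\label{e:dual}
 (v(r),\varphi)=(g,\psi(r))+\int_0^r(G(r-\rho),\psi(\rho))\,d\rho .
\end{equation}
In particular $(P_\rho g,\varphi)=(g,\psi(\rho))$. By \eqref{e:nash} and the
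energy identity,
\begin{equation}\label{e:energy}
 \|\psi(\rho)\|_{L^{p'}}\leq\|\varphi\|_{L^{p'}},\qquad
 \int_0^r\Big(\|\psi\|_X^2+m\|\psi\|^2_{L^2(\R^n\setminus B)}\Big)d\rho
 \leq C_r\|\varphi\|_{L^2}^2
\end{equation}
for $1\leq p'\leq\infty$. Here $C_r$ is independent of $m$, of $t$ and of the
path. It is used only to pass to limits, and does not enter the final
estimates.

The Galerkin approximations of \eqref{e:adjoint} solve linear ordinary
differential equations, and they converge weakly in $L^2$ at each $\rho$. It
follows that $\psi(\rho)$ is jointly measurable in $\rho$, $t$ and the path,
and that it depends only on the path up to time $\rho$.

\begin{lemma}\label{l:rep}
Let $w\in L^2(\R;X)$ solve $\D w-Lw+Ww=G$ in the sense of distributions in
$\R^{1+n}$, where $G\in L^2(\R;X^*)+L^1(\R;L^p)$ for some $1\leq p<\infty$. Let
$r>0$ and $\varphi\in L^1\cap L^\infty$. Then for a.e.\ $t$,
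\begin{equation}\label{e:rep}
 (w(t),\varphi)=\E\,(w(t-S_r),\psi(r))
 +\E\int_0^r(G(t-S_\rho),\psi(\rho))\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cA(t)=W-L_t:X\to X^*$. Suppose first that $w$ is smooth in time, with
all its time derivatives in $L^2(\R;X)$. Take a partition
$0=r_0<\dots<r_N=r$, and put $w_k=w(t-S_{r_k})$ and $\psi_k=\psi(r_k)$. Then
\[
 (w_{k+1},\psi_{k+1})-(w_k,\psi_k)
 =(w_{k+1},\psi_{k+1}-\psi_k)+(w_{k+1}-w_k,\psi_k).
\]
For each path, \eqref{e:adjoint} gives
\[
 (w_{k+1},\psi_{k+1}-\psi_k)
 =-\int_{r_k}^{r_{k+1}}(\cA(t-S_\rho)w_{k+1},\psi(\rho))\,d\rho .
\]
The increments of $S$ after time $r_k$ are independent of $S_{r_k}$ and
$\psi_k$. We condition on the path up to time $r_k$ and apply \eqref{e:dynkin}
to $y=(w(\cdot),\psi_k)$. This gives
\[
 \E\,(w_{k+1}-w_k,\psi_k)
 =-\E\int_{r_k}^{r_{k+1}}((\D w)(t-S_\rho),\psi_k)\,d\rho .
\]
We sum over $k$ and let the mesh tend to zero. The map
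$\rho\mapsto w(t-S_\rho)$ is bounded and right continuous in $X$, and $\psi$ is
continuous in $L^2$. By \eqref{e:energy} and dominated convergence we obtain
\eqref{e:rep} with $G=\D w+\cA w$.

In general let $j_\e$ be a mollifier in time and let $w_\e=j_\e*w$. Since $\D$
commutes with convolution,
\[
 G_\e:=\D w_\e+\cA w_\e=j_\e*G+\big[\cA w_\e-j_\e*(\cA w)\big].
\]
Both terms in the bracket converge to $\cA w$ in $L^2(\R;X^*)$. Hence
$G_\e\to G$ in $L^2(\R;X^*)+L^1(\R;L^p)$. Denote the last term of \eqref{e:rep}
by $TG(t)$. By \eqref{e:energy}, Fubini's theorem and the translation
invariance of $dt$,
\[
 \|TG\|_{L^2(\R)}^2\leq rC_r\|\varphi\|_{L^2}^2\|G\|_{L^2(\R;X^*)}^2,\qquad
 \|TG\|_{L^1(\R)}\leq r\|\varphi\|_{L^{p'}}\|G\|_{L^1(\R;L^p)} .
\]
Each of the other two terms in \eqref{e:rep} is bounded in $L^2(\R)$ by
$\|\varphi\|_{L^2}\|w\|_{L^2(\R^{1+n})}$. So the identity for $w_\e$ passes to
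the limit in $L^1_{loc}(\R)$.
\end{proof}

We now let $m\to\infty$ to remove the term $F$ created by the cut-off. We fix
Borel representatives of $w,f_1,f_2$ for which the bounds in Lemma
\ref{l:cutoff} hold everywhere.

\begin{lemma}\label{l:local}
Let $w$ be as in Lemma \ref{l:cutoff}, and use $\tilde L$ in place of $L$. For
$m\in\mathbb N$ let $v_m$ solve \eqref{e:cauchy} with
\[
 g=w(t-S_r),\qquad G(s)=W\,w(t-S_{r-s}).
\]
Then for each $r>0$ and $\varphi\in L^1\cap L^\infty$ we have, for a.e.\ $t$,
\begin{equation}\label{e:local}
 (w(t),\varphi)=\lim_{m\to\infty}\E\Big[(v_m(r),\varphi)
 +\int_0^r\big(P_\rho(f_1+f_2)(t-S_\rho),\varphi\big)\,d\rho\Big].
\end{equation}
\end{lemma}

\begin{proof}
We add $Ww$ to both sides of \eqref{e:global} and apply Lemma \ref{l:rep} with
$p=1$. By \eqref{e:dual}, the expectation in \eqref{e:local} differs from
$(w(t),\varphi)$ by
\begin{equation}\label{e:error}
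 \E\int_0^r\big(F(t-S_\rho),(1-\zeta)\psi(\rho)\big)\,d\rho .
\end{equation}
By Fubini's theorem, $\E\int_0^r\|F(t-S_\rho)\|_{X^*}^2\,d\rho<\infty$ for
a.e.\ $t$. For each path, \eqref{e:energy} shows that $(1-\zeta)\psi$ is
bounded in $L^2(0,r;X)$ and tends to zero in $L^2(0,r;L^2)$ as $m\to\infty$. It
therefore tends to zero weakly in $L^2(0,r;X)$. So the inner integral in
\eqref{e:error} tends to zero almost surely. It is dominated by a multiple of
$(\int_0^r\|F(t-S_\rho)\|_{X^*}^2\,d\rho)^{1/2}$, and hence \eqref{e:error}
tends to zero.
\end{proof}

\section{Proof of the H\"older Regularity}\label{s:holder}

We can now state and prove the main result.

\begin{theorem}\label{t:holder}
Let $0<\sigma\leq2$, let $L$ satisfy \eqref{e:elliptic}, and let $\kappa$ be
admissible for $n,\sigma,\Lambda$ with constant $C_0$. Let $\D$ be any memory
operator with $\phi(1)\leq1$, and let $u$ be a weak solution of $\D u=Lu+f$ in
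$Q$. Let $1\leq p\leq\infty$ and $0<\delta\leq1$ with $\delta\neq\kappa$. Put
\[
 \theta=\min\{\kappa,\delta\},\qquad M=\|u\|_\infty+[f]_{p,\delta},
\]
and assume $M<\infty$. Then $u(t,\cdot)$ is continuous in $B_{1/2}$ for a.e.\
$t\in(-1/2,0)$. For every $0\leq h<1/2$,
\begin{equation}\label{e:main}
 |u(t,x)-u(t-h,y)|\leq CM\big(\omega(h)+|x-y|^\sigma\big)^\theta
\end{equation}
for a.e.\ $t\in(h-1/2,0)$ and all $x,y\in B_{1/2}$. The constant $C$ depends
only on $n,\Lambda,\kappa,C_0,\delta$ and, if $p<\infty$, on a lower bound for
$\sigma$.

In particular, for bounded $f$ the estimate holds with $\theta=\kappa$ and
$M=\|u\|_\infty+\|f\|_{L^\infty(Q)}$.
\end{theorem}

\begin{proof}
Let $w$ be as in Lemma \ref{l:cutoff}. It is enough to prove \eqref{e:main} for
$w$ and $t<-\e$, with $C$ independent of $\e$. Since $S\geq0$, formula
\eqref{e:local} at such $t$ only involves times less than $-\e$, where
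$|f_2|\leq CM$. All the bounds below are uniform in $m$. There are three steps.

\textbf{First step: Regularity in space.}
Let $e\in\R^n$ with $0<d:=|e|^\sigma\leq1$. Let $\varphi_0$ be a bounded
function with $\|\varphi_0\|_{L^1}=1$, such that $\varphi_0$ and
$\varphi_0(\cdot-e)$ are supported in $B_{0.6}$. We use \eqref{e:local} with
$r=1$ and $\varphi=\varphi_0-\varphi_0(\cdot-e)$. Note that
\[
 (g,\varphi)=\int[g(x)-g(x+e)]\varphi_0(x)\,dx .
\]
Lemma \ref{l:space}(a) gives $|(v_m(1),\varphi)|\leq CMd^\kappa$ for every
path. By Lemma \ref{l:space}(b) with $p=\infty$, the contribution of $f_2$ is
at most
\[
 CM\int_0^1(d/\rho)^\kappa\,d\rho\leq CMd^\kappa .
\]
For $f_1$, let
$J(r)=\E\int_0^r\rho^{-\gamma}\|f_1(t-S_\rho)\|_{L^p}\,d\rho$, so that
$J(r)\leq Mr^\delta$. By Lemma \ref{l:space}(b) and an integration by parts,
the contribution of $f_1$ is at most
\[
 C\int_0^1\min\{1,(d/\rho)^\kappa\}\,dJ(\rho)
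 =Cd^\kappa\Big(J(1)+\kappa\int_d^1\frac{J(\rho)}{\rho^{1+\kappa}}\,d\rho\Big)
 \leq CMd^\theta .
\]
Here we used $\delta\neq\kappa$. Thus $|(w(t),\varphi)|\leq CMd^\theta$ for
a.e.\ $t<-\e$. For $d>1$ this bound is trivial. We let $e$ run through the
rational vectors, and $\varphi_0$ through the normalized characteristic
functions of rational balls. It follows that for a.e.\ $t<-\e$, the function
$w(t)$ has a representative with
\begin{equation}\label{e:step1}
 |w(t,x)-w(t,y)|\leq CM|x-y|^{\sigma\theta}\qquad\text{for }x,y\in B_{0.6}.
\end{equation}

\textbf{Second step: Comparison with an average over the past.}
Fix $0<r\leq1$ and a bounded $\varphi$, supported in $B_{1/2}$, with
$\|\varphi\|_{L^1}=1$. By Fubini's theorem, for a.e.\ $t<-\e$ the function
$w(t-S_r)$ satisfies \eqref{e:step1} almost surely. This function is the
initial value of $v_m$, so Lemma \ref{l:initial} gives
\[
 |v_m(r)-w(t-S_r)|\leq CMr^\theta\qquad\text{in }B_{1/2}.
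\]
By \eqref{e:nash}, the term with $f_1+f_2$ in \eqref{e:local} is at most
$CJ(r)+CMr\leq CMr^\theta$. Therefore
$|(w(t)-\E\,w(t-S_r),\varphi)|\leq CMr^\theta$. Both $w(t)$ and
$\E\,w(t-S_r)=(\mu_r*w)(t)$ are continuous in $B_{1/2}$ by \eqref{e:step1}.
Using countably many $\varphi$ we obtain, for a.e.\ $t<-\e$,
\begin{equation}\label{e:step2}
 |w(t,x)-(\mu_r*w)(t,x)|\leq CMr^\theta\qquad\text{for }x\in B_{1/2}.
\end{equation}

\textbf{Third step: Regularity in time.}
By \eqref{e:step2} we may apply Lemma \ref{l:interp} to $y=w(\cdot,x)$ on
$(-\infty,-\e)$, for each rational $x\in B_{1/2}$. This gives
\[
 |w(t,x)-w(t-h,x)|\leq CM\omega(h)^\theta\qquad\text{for a.e. }t<-\e .
\]
Together with \eqref{e:step1}, this proves \eqref{e:main}. The last assertion
of the theorem is the case $p=\infty$, $\delta=1$.
\end{proof}

If $\omega(h)\to0$ as $h\to0$, then by \eqref{e:main} the mollifications of $u$
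in time are equicontinuous. So $u$ has a continuous representative in $Q'$, for
which \eqref{e:main} holds at every point. For the Caputo derivative we obtain
the following.

\begin{corollary}\label{c:caputo}
Let $0<\alpha\leq1$ and $0<\sigma\leq2$, let $L$ satisfy \eqref{e:elliptic},
and let $u$ be a weak solution of $\partial_t^\alpha u=Lu+f$ in $Q$. Then
\begin{equation}\label{e:caputo}
 |u(t,x)-u(s,y)|\leq C\big(|t-s|^\alpha+|x-y|^\sigma\big)^\theta
 \big(\|u\|_\infty+\|f\|_{L^q_tL^p_x(Q)}\big)\qquad\text{in }Q'
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $p=q=\infty$, with $\theta>0$ and $C$ depending only on $n$ and
$\Lambda$.
\item[(b)] $1\leq p,q\leq\infty$,
$\delta=1-\frac n{\sigma p}-\frac1{\alpha q}>0$, and
$\theta=\min\{\kappa,\delta\}$ for any admissible $\kappa\neq\delta$. Here $C$
is as in Theorem \ref{t:holder}, so it depends on $\alpha$ only through
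$\delta$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (b) follows from Theorem \ref{t:holder} and Lemmas \ref{l:omega} and
\ref{l:rhs}. For (a) we take $\kappa$ and $C_0$ from Proposition
\ref{p:classical}.
\end{proof}

\begin{remark}
The kernels in \cite{krz24} satisfy $k*l=1$, with $k$ and $l$ nonnegative and
nonincreasing, and $l\in L^{p_0}(0,1)$ for some $p_0>1$. Write
$k(s)=c+\nu((s,\infty))$, move the bounded term $c(u-u_0)$ into $f$, and
rescale so that $c+\phi(1)\leq1$. Lemma \ref{l:omega} gives
$\omega(h)\leq Ch^{1/p_0'}$. Since $\int_0^1\mu_\rho\,d\rho\leq e\,l(s)\,ds$,
H\"older's inequality with exponent $q/p_0'$ gives
$[f]_{p,\delta}\leq C\|f\|_{L^q_tL^p_x}$ whenever
$\delta=1-\gamma-p_0'/q>0$. So Theorem \ref{t:holder} gives the H\"older
estimate of \cite[Theorem 1.2]{krz24} for every $\sigma$. It needs neither the
reverse H\"older inequality in condition (K1) of that paper, nor conditions
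(K2) and (K3).
\end{remark}

\section{Sharpness}\label{s:sharp}

We first show that $\omega$ is the right quantity to measure continuity in
time.

\begin{proposition}\label{p:time}
Fix $\D$ and $L$, and consider the weak solutions in $Q$ with bounded right
hand side.
\begin{itemize}
\item[(a)] They all have a continuous representative in $Q'$ if and only if
$\Pi$ is absolutely continuous.
\item[(b)] They satisfy a H\"older estimate in $Q'$, in terms of
$\|u\|_\infty+\|f\|_\infty$, if and only if $\omega(h)=O(h^\beta)$ for some
$\beta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Both conditions are sufficient by Theorem \ref{t:holder}. For the converse, let
$g\in L^\infty(\R)$ with $|g|\leq1$. Then $u(t,x)=(\Pi*g)(t)$ is a weak
solution with $|u|\leq1$ and $f=g-u$. For fixed $t$ and $h$, the supremum of
$|u(t)-u(t-h)|$ over continuous $g$ equals $\omega(h)$. This proves (b).

Suppose that each such $u$ has a continuous representative in $Q'$, and let
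$j_{1/k}$ be mollifiers. Then $(j_{1/k}*\Pi*g)(-1/4)$ converges for every
$g\in L^\infty$. So $j_{1/k}*\Pi$ is a weak Cauchy sequence in $L^1(\R)$. Since
$L^1$ is weakly sequentially complete, the sequence has a weak limit in $L^1$.
This limit must be $\Pi$, which proves (a).
\end{proof}

All cases occur. For $\phi(\lambda)=\log(1+\lambda)$, the function $1/\phi$ is
the Laplace transform of a completely monotone function
\cite[Chapter 7]{ssv12}, so Lemma \ref{l:omega} applies. Also $\mu_r$ is the
gamma law, so that
\[
 \omega(h)\geq\Pi([0,h))\geq
 e^{-h}\int_0^\infty\frac{e^{-r}h^r}{\Gamma(1+r)}\,dr .
\]
Hence $\omega(h)$ is comparable to $1/\log(1/h)$ for small $h$. Solutions are
then continuous, but there is no H\"older estimate in time. For the backward
difference $\D u=N[u(t)-u(t-1/N)]$, the measure $\Pi$ is a geometric law on the
multiples of $1/N$, and solutions need not be continuous. Still
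$\omega(j/N)\leq2j/N$, so \eqref{e:main} is a H\"older estimate for the
implicit Euler scheme which is uniform in the step size.

Next we show that the exponent cannot be improved uniformly in $\alpha$, even
if $\alpha=1$ is excluded.

\begin{proposition}\label{p:exponent}
Fix $n,\sigma,\Lambda$ and $0<\theta<1$. Then $\theta$ is admissible if and
only if \eqref{e:caputo} holds with $p=q=\infty$ and one constant $C$ for all
$L\in\cL$ and all $0<\alpha<1$.
\end{proposition}

\begin{proof}
One implication is Corollary \ref{c:caputo}(b). For the other, let $L\in\cL$,
and let $v$ solve $\partial_tv=Lv$ in $Q$ with $|v|\leq1$. We apply Lemma
\ref{l:cutoff} with $\D=\partial_t$ and $\e=1/8$. The resulting $w$ satisfies
$\partial_tw\in L^2(\R;X^*)$. In $\R\times B$ the function
$g=\partial_tw+w-Lw$ is bounded by a constant $M\geq1$ which is independent of
$v$ and $L$.

Let $X_0$ consist of the functions in $X$ which vanish outside $B$. The Fourier
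symbol $(i\tau)^\alpha$ of $\partial_t^\alpha$ has real part
$\cos(\pi\alpha/2)|\tau|^\alpha$. So the Lax-Milgram theorem gives
$y\in L^2(\R;X_0)\cap H^{\alpha/2}(\R;L^2)$ with
\[
 \partial_t^\alpha y+y-Ly=\partial_tw-\partial_t^\alpha w
 \quad\text{in }\R\times B,\qquad
 \|y\|_{L^2(\R;X)}\leq C\|\partial_tw-\partial_t^\alpha w\|_{L^2(\R;X^*)},
\]
where $C$ is independent of $\alpha$. By Plancherel's theorem the last norm
tends to zero as $\alpha\to1$.

The function $z=w+y$ solves $\partial_t^\alpha z+z-Lz=g$ in $\R\times B$. We
test this equation with $(z-M)_+\in L^2(\R;X_0)$. The term with the time
derivative is nonnegative. Indeed, if $z$ is smooth in time, then by convexity
\[
 (z-M)_+\,\partial_t^\alpha z\geq\tfrac12\partial_t^\alpha(z-M)_+^2,
\]
and the right side has integral zero. The general case follows by mollifying in
time, since $\partial_t^\alpha z\in L^2(\R;X_0^*)$. Therefore
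$\iint(z-g)(z-M)_+\leq0$, and so $z\leq M$. In the same way $z\geq-M$.

We apply \eqref{e:caputo}, rescaled and translated in time, to $z$, and we let
$\alpha\to1$. This shows that $v$ satisfies \eqref{e:adm} with exponent
$\theta$ in the smaller cylinder $(-1/2,-1/8)\times B_{1/3}$, with a constant
independent of $v$ and $L$. Finally, a solution in $(-1,t_1)\times B_1$ can be
continued past $t_1$ with the same bound: solve \eqref{e:cauchy} with $m=0$,
$G=0$ and $g=v(t_1)\chi_{B_1}$. So the interior estimate can be applied, after
a fixed rescaling, around every point of $Q'$. This gives \eqref{e:adm}.
\end{proof}

\begin{remark}\label{r:delta}
The number $\delta$ in Corollary \ref{c:caputo}(b) is optimal. Let $L$ be a
multiple of $-(-\Delta)^{\sigma/2}$, let $0\neq u\in C_c^\infty(\R^{1+n})$, and
for small $R$ put
\[
 u_R(t,x)=u\big(R^{-\sigma/\alpha}(t+1/4),\,x/R\big).
\]
The right hand side of $u_R$ has norm $O(R^{-\sigma\delta})$ in $L^q_tL^p_x$.
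The seminorm of $u_R$ in \eqref{e:caputo} is a multiple of $R^{-\sigma\theta}$.
So for $\delta>0$ the estimate forces $\theta\leq\delta$. For $\delta\leq0$ the
data of $u_R$ stay bounded, and there is no common modulus of continuity.
\end{remark}

\section{The Cauchy Problem}\label{s:cauchy}

In the whole space, which is the setting of \cite{acv16}, Lemma \ref{l:rep}
also gives boundedness. Let $\D=\partial_t^\alpha$. We say that
$u\in L^2(0,T;X)$ solves \eqref{e:model} with initial value $u_0$ if
\[
 \int_0^T(u-u_0,\D^*\varphi)+\cE_t(u,\varphi)\,dt=\int_0^T(f,\varphi)\,dt
 \qquad\text{for all }\varphi\in C_c^\infty((-\infty,T)\times\R^n).
\]

\begin{theorem}\label{t:cauchy}
Let $0<\alpha<1$, and let $p<\infty$, $q$, $\delta$, $\theta$ be as in
Corollary \ref{c:caputo}(b). Let $u$ solve \eqref{e:model} with
$u_0\in L^p(\R^n)$ and $f\in L^q(0,T;L^p(\R^n))$. Then for a.e.\ $t\in(0,T)$,
\begin{equation}\label{e:bounded}
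 \|u(t)\|_{L^\infty}\leq C\big(t^{-\alpha\gamma}\|u_0\|_{L^p}
 +\|f\|_{L^q_tL^p_x}\big),
\end{equation}
where $C$ depends on $n,\Lambda,\alpha,\sigma,p,q,T$. For each $\tau>0$, $u$ is
H\"older continuous in $(\tau,T)\times\R^n$ with exponent $\theta$ with respect
to $|t-s|^\alpha+|x-y|^\sigma$.
\end{theorem}

\begin{proof}
Let $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Since
$\int_0^\infty\D^*\varphi\,dt=\int_0^\infty k\varphi\,dt$, the function
$u\chi_{(0,T)}$ solves the equation for $t<T$ with right hand side
\[
 G=(f+ku_0)\chi_{(0,T)}\in L^1(\R;L^p).
\]
Let $\xi$ be smooth, equal to $1$ for $t\leq T-\e$ and to $0$ for
$t\geq T-\e/2$, and put $w=\xi u\chi_{(0,T)}$. The commutator \eqref{e:comm}
lies in $L^2(\R^{1+n})$ and vanishes for $t<T-\e$. So \eqref{e:rep} holds with
$m=0$ and this $G$ for a.e.\ $t<T-\e$.

We let $r\to\infty$. The first term on the right of \eqref{e:rep} tends to zero
in $L^2(0,T)$, because $\mu_r([0,T])\to0$. For the second term we use
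\eqref{e:nash}, and \eqref{e:density} with the exponents $\gamma$ and $0$. This
gives
\[
 \|u(t)\|_{L^\infty}\leq
 C\,\E\int_0^\infty(1+\rho^{-\gamma})\|G(t-S_\rho)\|_{L^p}\,d\rho
 \leq C\int_0^ts^{\alpha(1-\gamma)-1}\|G(t-s)\|_{L^p}\,ds .
\]
Since $\alpha(1-\gamma)>1/q$, we obtain \eqref{e:bounded}.

Now $u\chi_{\{t>\tau/3\}}$ is bounded. For $t>2\tau/3$ it is a weak solution
with right hand side
\[
 f+ku_0+\frac\alpha{\Gamma(1-\alpha)}
 \int_0^{\tau/3}\frac{u(s)}{(t-s)^{1+\alpha}}\,ds .
\]
The last term is bounded, by \eqref{e:bounded} and $\alpha\gamma<1$. We
conclude by applying Corollary \ref{c:caputo}(b) in cylinders of a fixed small
size.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{p:classical}. If an exponent is admissible, so
is every smaller one. We may therefore treat $\sigma\geq\sigma_0$ and
$\sigma\leq\sigma_0$ separately, where $\sigma_0=\sigma_0(n,\Lambda)\leq1/2$ is
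chosen in the second part.

\begin{proof}[Proof for $\sigma\geq\sigma_0$]
For $\sigma=2$, \eqref{e:adm} is the De Giorgi-Nash-Moser theorem, see
\cite[Chapter III, \S10]{lsu68}. For $\sigma_0\leq\sigma<2$ we use
\cite[Theorem 1.5]{kw24}, which contains the following statement. Let
$L\in\cL$, and let $v$ be a solution of $\partial_tv=Lv$ in
$(t_0-(4R)^\sigma,t_0)\times B_{4R}(x_0)$ with $|v|\leq1$. Then
\[
 |v(t,x)-v(s,y)|\leq C\big(|t-s|^{1/\sigma}+|x-y|\big)^\beta
 \qquad\text{in }(t_0-R^\sigma,t_0)\times B_R(x_0),
\]
with $\beta=\beta(n,\sigma_0,\Lambda)\in(0,1)$ and
$C=C(n,\sigma_0,\Lambda,R)$. A covering of $Q'$ gives \eqref{e:adm} with
$\kappa=\beta/2$.

Solutions in \cite{kw24} are assumed to have
$\partial_tv\in L^1_{loc}(L^2_{loc})$. We remove this assumption by
approximation. Let $v_\e$ and $L^\e$ be obtained by mollifying $v$ and $K$ in
time. In a slightly smaller cylinder solve $\partial_tz=L^\e z$, with initial
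and exterior values $v_\e$. Then $|z|\leq1$. Since the form and the data are
smooth in time, $z$ is smooth in time with values in $L^2_{loc}$ after the
initial time. The difference $z-v_\e$ has zero data and right hand side
$L^\e v_\e-(Lv)_\e$, which tends to zero in the dual of the energy space. Hence
$z\to v$ in $L^2_{loc}$, and the estimate passes to $v$.
\end{proof}

For small $\sigma$ we use a barrier of the type introduced by Silvestre
\cite{s11}. The scales are chosen in the spirit of Kassmann and Mimica
\cite{km17}.

\begin{proof}[Proof for $\sigma\leq\sigma_0$]
All constants depend only on $n$ and $\Lambda$. Let $|v|\leq1/2$ and put
$Q_k=(-4^{-k},0)\times B_{4^{-k/\sigma}}$. We will find $\lambda\in(0,1/2]$ and
nested intervals $[m_k,M_k]$ of length $(1-\lambda)^k$ such that
$m_k\leq v\leq M_k$ a.e.\ in $Q_k$. We then apply this at each point of $Q'$,
starting from the cylinder of height $1/2$ and radius $2^{-1/\sigma}$. This
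gives \eqref{e:adm} with $4^{-\kappa}=1-\lambda$.

We start from $[m_0,M_0]=[-1/2,1/2]$. Suppose the intervals have been found up
to index $k$. Rescale $Q_k$ to $Q_0$, and let $z=(v-m_k)/(M_k-m_k)$. For
$-1<t<0$ and every $j\geq0$,
\begin{equation}\label{e:growth}
 \min\{z,1-z\}\geq1-(1-\lambda)^{-j}\geq-j2^{j+1}\lambda
 \qquad\text{in }B_{4^{j/\sigma}} .
\end{equation}
For $j>k$ this uses the global bound on $v$. Let $\pi$ be the multiple of
$\sigma|y|^{-n-\sigma}dy$ for which $\pi(\{|y|>\rho\})=\rho^{-\sigma}$. Put
$R_1=2^{-1/\sigma}$ and $R_2=4^{-1/\sigma}\leq R_1/4$. Then
$\pi(B_1\setminus B_{R_1})=1$. Let
\[
 a(t)=\int_{B_1\setminus B_{R_1}}z(t,y)\,\pi(dy)\in[0,1].
\]
Replacing $z$ by $1-z$ if necessary, we may assume
$\int_{-1}^{-1/2}a\,dt\geq1/4$.

For $|x|<2R_2$ and $|y|\geq R_1$, the measure $K(t,x,y)\,dy$ is comparable to
$\pi(dy)$. By \eqref{e:tail} and \eqref{e:growth}, the function
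$\tilde z=z\chi_{B_{R_1}}\geq0$ satisfies, in $(-1,0)\times B_{2R_2}$,
\begin{equation}\label{e:super}
\begin{aligned}
 \partial_t\tilde z-L\tilde z&=\int_{|y|\geq R_1}z(t,y)K(t,x,y)\,dy\\
 &\geq c_1a(t)-C\lambda\sum_{j\geq1}j2^{j+1}4^{1-j}\geq c_1a(t)-C_1\lambda .
\end{aligned}
\end{equation}

Let $0\leq\eta\leq1$ equal $1$ in $B_{R_2}$, vanish outside $B_{3R_2/2}$, and
have Lipschitz constant $2/R_2$. Since $\sigma\leq1/2$, the integral defining
$L\eta$ converges absolutely. Using $R_2^{-\sigma}=4$ we get
\[
 -L\eta(x)\leq\eta(x)\int_{|y-x|>R_2}K\,dy
 +\frac2{R_2}\int_{|y-x|<R_2}|y-x|K\,dy\leq C_2(\eta(x)+\sigma).
\]
Let $\ell$ solve $\ell'+C_2\ell=c_1a$ with $\ell(-1)=0$. Then
$0\leq\ell\leq c_1$, and $\ell\geq c_2:=c_1e^{-C_2}/4$ on $(-1/2,0)$. The
barrier
\[
 \underline z(t,x)=\ell(t)\eta(x)-(C_1\lambda+c_1C_2\sigma)(t+1)
\]
satisfies $\partial_t\underline z-L\underline z\leq c_1a-C_1\lambda$.

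The function $(\underline z-\tilde z)_+$ vanishes outside $B_{3R_2/2}$, and it
tends to zero uniformly as $t\to-1$. We subtract \eqref{e:super} from the
inequality for $\underline z$ and test with this function. Its $L^2$ norm is
then nonincreasing, so $\underline z\leq\tilde z$. Hence
\[
 z\geq c_2-C_1\lambda-c_1C_2\sigma\geq\lambda\qquad\text{in }Q_1,
\]
once $\lambda$ and $\sigma_0$ are small enough in terms of $n$ and $\Lambda$.
This gives the interval $[m_{k+1},M_{k+1}]$ and completes the induction.
\end{proof}

\end{document}
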